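\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\lpnot}{\mathrm{not}\;}
\newcommand{\U}{\mathbin{\mathsf{U}}}
\newcommand{\Si}{\mathbin{\mathsf{S}}}
\newcommand{\X}{\mathsf{X}\,}
\newcommand{\Y}{\mathsf{Y}\,}
\newcommand{\Once}{\mathsf{O}}
\newcommand{\idle}{\mathit{idle}}
\newcommand{\el}{\mathit{el}}
\newcommand{\nx}{\mathit{next}}
\newcommand{\pv}{\mathit{prev}}

\title{Bounded Model Checking of LTL with Past\\ in Nearly Linear Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bounded LTL model checking of 1-safe Petri nets can be reduced to finding a
stable model of a logic program whose size is linear in the net, in the formula
and in the bound. For LTL with past operators, the known encodings either miss
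the shortest counterexamples or are larger by a factor $\delta$, the nesting
depth of the past operators. The latter are thus quadratic in the formula. It is
shown that this factor can be replaced by $O(\log^3(\delta+2))$ without losing
any counterexample, both for logic programs and for SAT. The method also checks
a formula with past operators on an ultimately periodic word in time nearly
linear in the formula. Complete proofs are given, together with reductions
that limit the room for further improvement.
\end{abstract}

\section{Introduction}

In bounded model checking~\cite{BCCZ99} the executions of a system up to a
length $n$ and the negation $f$ of a temporal requirement are written down as
propositional constraints, and a solver is asked for a counterexample. Heljanko
and Niemel\"a~\cite{HN03} did this for a 1-safe Petri net $N$ and a formula $f$
of linear temporal logic (LTL) without the next-time operator, using logic
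programs under the stable model semantics. Their program has size
\[
O\bigl((|N|+|f|)\cdot n\bigr),
\]
and it detects every looping or deadlocking counterexample of length at most $n$.

Adding past operators to LTL gives the logic PLTL, which is exponentially more
succinct~\cite{LMS02}. It is also harder to encode, because a past formula can
take different values on different passes through the same loop. If past
operators are nested to depth $\delta$, the values may need $\delta$ passes to
settle. Biere, Heljanko, Junttila, Latvala and Schuppan~\cite{BHJLS06} offer two
remedies. One encoding has linear size, but it sees some counterexamples only at
a larger bound. The other keeps a copy of each subformula for each pass. It
detects the shortest counterexamples, but its size is
$O((|N|+|f|(\delta+1))\cdot n)$, which is quadratic in $|f|$ in the worst case.
As far as we know, these are still the best bounds.

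In this work we show that almost all of this cost can be avoided. We give a
translation for full PLTL which detects the shortest counterexamples and has size
\[
O\bigl((|N|+|f|\log^3(\delta+2))\cdot n\bigr)
\]
for all $n$ and $\delta$. For $\delta=0$ this is the bound of~\cite{HN03}. In
general the dependence on $\delta$ is exponentially smaller than before. We do
not settle whether the logarithmic factor can be removed altogether.

The paper is organised as follows. Section~\ref{sec:prelim} defines the problem.
Section~\ref{sec:translation} develops the translation and compares it with
earlier work. Section~\ref{sec:limits} studies how much smaller a translation
could be. The proofs of the theorems are in the appendix.

\section{Petri nets and bounded model checking}\label{sec:prelim}

A \emph{net} $N=\langle P,T,F\rangle$ has disjoint finite sets of places $P$ and
transitions $T$, and a flow relation $F\subseteq(P\times T)\cup(T\times P)$. We
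put $|N|=|P|+|T|+|F|$, and write ${}^\bullet x$ and $x^\bullet$ for the
predecessors and successors of a node $x$. Both sets are non-empty when $x$ is a
transition. A \emph{marking} puts tokens on places. A transition $t$ is
\emph{enabled} if every place of ${}^\bullet t$ has a token. Firing it takes a
token from each of these places and adds one to each place of $t^\bullet$. A
\emph{deadlock} is a marking that enables no transition. The initial markings
are the sets of places satisfying a Boolean condition $C_0$. We assume that the
net is \emph{1-safe}, i.e., that no reachable marking has two tokens on a place.
An \emph{execution} fires one transition at a time. It is \emph{maximal} if it
is infinite or ends in a deadlock.

A \emph{step} is a non-empty set of enabled transitions whose sets
${}^\bullet t$ are pairwise disjoint. Its transitions can be fired in any order,
with the same result.

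\paragraph{Linear temporal logic with past (PLTL).}
Formulas over a set $AP\subseteq P$ are given by
\[
f ::= q\in AP \mid \neg f\mid f\wedge f\mid f\vee f\mid \X f\mid \Y f\mid
f\U f\mid f\Si f .
\]
On a finite or infinite word $w_0w_1\ldots$ over $2^{AP}$, a formula $g$ has a
truth value $[g]_i$ at each position $i$. We have $[q]_i=1$ iff $q\in w_i$, and
the Boolean connectives act pointwise. All formulas get the value 0 at positions
outside the word. The temporal operators are defined as follows:
\begin{itemize}
\item $[\X a]_i=[a]_{i+1}$ and $[\Y a]_i=[a]_{i-1}$;
\item $[a\U b]_i=1$ iff there is $j\ge i$ with $[b]_j=1$ and $[a]_k=1$ for all
$i\le k<j$;
\item $[a\Si b]_i=1$ iff there is $j\le i$ with $[b]_j=1$ and $[a]_k=1$ for all
$j<k\le i$.
\end{itemize}
Hence until and since obey the recurrences
\begin{equation}\label{eq:rec}
[a\U b]_i=[b]_i\vee([a]_i\wedge[a\U b]_{i+1}),\qquad
[a\Si b]_i=[b]_i\vee([a]_i\wedge[a\Si b]_{i-1}).
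\end{equation}
A word \emph{satisfies} $f$ if $[f]_0=1$. A sequence of markings $M_i$ is read
as the word $w_i=M_i\cap AP$. The constants $\top,\bot$, the operators
$\Diamond a=\top\U a$, $\Box a=\neg\Diamond\neg a$ and $\Once a=\top\Si a$, and
the duals of $\U$, $\Si$, $\X$ and $\Y$ are abbreviations. They lengthen a
formula by a constant factor only.

The \emph{length} $|f|$ is the number of nodes in the syntax tree of $f$. The
\emph{past depth} $\delta(f)$ is the largest number of operators $\Y$ and $\Si$
on a branch of this tree. Logarithms are to base 2, and throughout
\[
D=\delta(f)+2 .
\]

A \emph{lasso} of length $n$ is a word
$w_0\ldots w_{l-1}(w_l\ldots w_{n-1})^\omega$ with $0\le l<n$. Its \emph{period}
is $p=n-l$. The following fact is well known~\cite{LMS02,BC03}.

\begin{proposition}\label{pro:periodic}
On a lasso, $[g]_{i+p}=[g]_i$ for all $i\ge l+\delta(g)p$.
\end{proposition}
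\begin{proof}
We use induction on $g$. Let the operands be $p$-periodic from position $s$ on.
Boolean and future operators preserve this, and $\Y$ delays it by one position.
For $g=a\Si b$, recurrence (\ref{eq:rec}) gives a single monotone map
$\mu:\{0,1\}\to\{0,1\}$ with $[g]_{s+(j+1)p-1}=\mu([g]_{s+jp-1})$ for all
$j\ge0$. As $\mu\circ\mu=\mu$, we get $[g]_{s+2p-1}=[g]_{s+p-1}$. So $[g]$ is
$p$-periodic from $s+p-1$ on.
\end{proof}

As a running example, take a lasso with $l=0$ and $n\ge2$ in which a proposition
$e$ holds in $w_0$ but not in $w_1,\ldots,w_{n-1}$, and let
\begin{equation}\label{eq:counter}
c_0=\top,\qquad c_{j+1}=\Once\bigl(e\wedge\Once(\neg e\wedge c_j)\bigr).
\end{equation}
The formula $c_j$ has length $O(j)$ and holds exactly from position $jn$ on.
Listing the values of all its subformulas until they settle takes
$\Theta(nj^2)$ bits.

\paragraph{Bounded model checking.}
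A transition is \emph{visible} if firing it changes the marking of a place in
$AP$. If $f$ contains neither $\X$ nor $\Y$, a step is \emph{admissible} when it
has at most one visible transition. Otherwise only steps consisting of one
transition are admissible.

\begin{definition}
An \emph{$n$-bounded witness} for $f$ is a sequence of markings
$M_0,\ldots,M_k$ with $k\le n$, starting in an initial marking and connected by
admissible steps, such that
\begin{itemize}
\item[a)] $M_l=M_k$ for some $l<k$, and
$w_0\ldots w_{l-1}(w_l\ldots w_{k-1})^\omega$ satisfies $f$, or
\item[b)] $M_k$ is a deadlock and $w_0\ldots w_k$ satisfies $f$.
\end{itemize}
\end{definition}

\section{From bounded PLTL model checking to answer set programming}
\label{sec:translation}

The translation has two parts. One generates the executions of the net, and is
taken from~\cite{HN03}. The other tests a formula on a lasso, and is new. We
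begin with the rules in which both are written.

\subsection{Stable model semantics}

A normal program is a set of rules
$a\leftarrow b_1,\ldots,b_j,\lpnot c_1,\ldots,\lpnot c_k$ over ground atoms. Its
size is the number of atom occurrences. Given a set of atoms $\Delta$, delete
the rules with some $c_i\in\Delta$ and drop the negative literals from the
others. Then $\Delta$ is a \emph{stable model} if it is the least set closed
under the remaining rules~\cite{GL88}. We use the usual shorthands: a choice
rule $\{a\}\leftarrow\mathit{body}$ permits $a$ when the body holds, a
constraint $\leftarrow\mathit{body}$ forbids the body, and
$\leftarrow2\{a_1,\ldots,a_k\}$ forbids two of the $a_i$ to hold together. Each
can be replaced by normal rules of linear size, the last one by means of atoms
for $a_1\vee\cdots\vee a_i$.

A \emph{checking circuit} is a Boolean circuit of fan-in two with input bits,
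additional \emph{guess} bits and one output. It \emph{accepts} an input if some
guess makes the output 1. We turn it into rules of linear size by writing
$\{a\}\leftarrow$ for each guess bit, $a\leftarrow b,c$ for a conjunction,
$a\leftarrow b$ and $a\leftarrow c$ for a disjunction, and $a\leftarrow\lpnot b$
for a negation. The rules for the gates are acyclic. Suppose that these rules,
with new atoms as heads, are added to a program which defines the inputs. Then
by the splitting theorem~\cite{LT94} the stable models are the old ones, each
extended by an arbitrary guess and the resulting gate values.

\subsection{Executions of the net}

The program $\Pi_{\mathrm A}(N,C_0,n)$ contains a circuit for $C_0$ over the
atoms $q(0)$, a constraint requiring its output, and the following rules for
$q\in P$, $t\in T$ and $0\le i<n$. A set in a body stands for all its literals.
\[
\begin{array}{ll}
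\{q(0)\}\leftarrow &
\{t(i)\}\leftarrow\{q'(i):q'\in{}^\bullet t\}\\
q(i+1)\leftarrow t(i)\quad\text{if }q\in t^\bullet &
q(i+1)\leftarrow q(i),\{\lpnot t'(i):t'\in q^\bullet\}\\
\leftarrow2\{t'(i):t'\in q^\bullet\} &
\mathit{live}\leftarrow\{q'(n):q'\in{}^\bullet t\}\\
\idle(i)\leftarrow\{\lpnot t'(i):t'\in T\}\qquad &
\leftarrow\idle(i+1),\lpnot\idle(i)
\end{array}
\]

\begin{proposition}[\cite{HN03}, Lemmas 1, 2 and 4]\label{pro:net}
The atoms $q(i)$ and $t(i)$ in the stable models of $\Pi_{\mathrm A}(N,C_0,n)$
describe exactly the sequences that stay in an initial marking for some number
$s\le n$ of time units and then fire $n-s$ steps. The atom $\idle(i)$ holds iff
$0\le i<s$, and $\mathit{live}$ holds iff the last marking is not a deadlock.
\end{proposition}

\subsection{Checking a lasso}

The example (\ref{eq:counter}) shows that we cannot afford to evaluate every
subformula on every pass through the loop. Instead we cut the syntax tree into
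chains, always following the operand of larger past depth. The other operands,
the \emph{side operands}, then have past depths which add up to at most $|f|$.
So their values can be listed in $O(n|f|)$ bits. The values inside a chain are
mostly never listed.

Once its side operands have settled, a piece of a chain applies the same
transformation on every pass, although to different inputs. We show that such a
transformation essentially moves the end points of the intervals on which its
input is true. The end points follow fixed trajectories, and two of them vanish
when they meet. After the trajectories have been tabulated, a pass through a
long piece costs about as much as a pass through a single operator. This gives
the following algorithm, for a unit-cost random access machine with words of
$O(\log(n+|f|))$ bits.

\begin{theorem}\label{th:path}
Whether a lasso of length $n$ satisfies a PLTL formula $f$ can be decided
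deterministically in time $O(n\,|f|\log^2D)$.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:path}.
\end{proof}

In model checking the lasso is not known in advance. We describe it by the bits
$q(i)$, which say that $q\in w_i$, and $\el(i)$, which say that $l=i$, for
$0\le i<n$. A checking circuit can guess a run of the algorithm and verify it.
Done directly, this would cost a power of $\log n$. We avoid that by cutting a
long lasso into blocks of $D$ letters and verifying each block separately.

\begin{theorem}\label{th:circuit}
Given a PLTL formula $f$ and $n\ge1$, one can construct, in time polynomial in
$|f|$ and $n$, a checking circuit of size $O(n\,|f|\log^3D)$ which accepts the
description of a lasso of length $n$ iff the lasso satisfies $f$.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:circuit}.
\end{proof}

\subsection{Bounded PLTL model checking}

The program $\Pi_{\mathrm{PLTL}}(N,f,n)$ is built as follows.
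\begin{itemize}
\item Allow only admissible steps. For $0\le i<n$ include
$\leftarrow2\{t(i):t\in V\}$, where $V=T$ if $f$ contains $\X$ or $\Y$, and $V$
is the set of visible transitions otherwise.
\item Guess at most one loop, and forbid idling if there is one. For $q\in P$
and $0\le i<n$ include
\[
\begin{array}{lll}
\{\el(i)\}\leftarrow & \leftarrow2\{\el(0),\ldots,\el(n-1)\}\quad &
\mathit{le}\leftarrow\el(i)\\
\leftarrow\el(i),q(i),\lpnot q(n)\quad & \leftarrow\el(i),q(n),\lpnot q(i) &
\leftarrow\mathit{le},\idle(0).
\end{array}
\]
\item Test the loop. Include the rules for the circuit of
Theorem~\ref{th:circuit}, with output atom $\mathit{acc}$, and the constraint
$\leftarrow\mathit{le},\lpnot\mathit{acc}$.
\item Evaluate $f$ on the finite execution. For each non-atomic subformula $g$
and $0\le i\le n$ define an atom $g(i)$. Boolean connectives are treated as
gates. For the other operators use
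\[
\begin{array}{lll}
g=\X a: & g(i)\leftarrow a(i+1)\\
g=\Y a: & g(i)\leftarrow a(i-1),\lpnot\idle(i-1)\\
g=a\U b: & g(i)\leftarrow a(i),g(i+1) & g(i)\leftarrow b(i)\\
g=a\Si b: & g(i)\leftarrow a(i),g(i-1),\lpnot\idle(i-1)\quad &
g(i)\leftarrow b(i).
\end{array}
\]
Here $\idle(-1)$ is added as a fact. The atom $\idle(n)$ and all other atoms
with index $-1$ or $n+1$ have no rules and are false.
\item Without a loop, require a deadlock and the truth of $f$ where the idling
ends. For $0\le i\le n$ include
\[
\mathit{fin}\leftarrow f(i),\idle(i-1),\lpnot\idle(i)\qquad
\leftarrow\lpnot\mathit{le},\mathit{live}\qquad
\leftarrow\lpnot\mathit{le},\lpnot\mathit{fin}.
\]
\end{itemize}
We can now state the main result.

\begin{theorem}\label{th:main}
Let $N$ be a net that is 1-safe for all initial markings satisfying $C_0$, let
$f$ be a PLTL formula and let $n\ge1$. The program
$\Pi=\Pi_{\mathrm A}(N,C_0,n)\cup\Pi_{\mathrm{PLTL}}(N,f,n)$ has size
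\[
O\bigl(|C_0|+(|N|+|f|\log^3(\delta(f)+2))\cdot n\bigr)
\]
and can be constructed in time polynomial in this bound. It has a stable model
iff $f$ has an $n$-bounded witness. In particular:
\begin{itemize}
\item[(i)] if $\Pi$ has a stable model, then some maximal execution from an
initial marking satisfies $f$;
\item[(ii)] if $f$ is satisfied by an execution from an initial marking which
deadlocks after at most $n$ transitions, or which closes a loop after at most
$n$ transitions and repeats it forever, then $\Pi$ has a stable model.
\end{itemize}
The same holds with a CNF formula and its satisfying assignments in place of
$\Pi$ and its stable models.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:main}.
\end{proof}

\subsection{Relation to previous work}

For formulas without $\X$, $\Y$ and $\Si$, statements (i) and (ii) and the size
bound are the main results of~\cite{HN03}. The rules for the net, for the loop
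and for visible transitions come from there. That paper also accepts some
non-maximal executions as an optimisation, which we leave out.

Keeping one copy of a subformula for each pass is called virtual unrolling. It
is due to Benedetti and Cimatti~\cite{BC03}. An encoding with a formula part of
size $O(n|f|(\delta+1))$ was given in~\cite{LBHJ05} and developed
in~\cite{BHJLS06}. Unrolling the loop also underlies the path checking algorithm
of Markey and Schnoebelen~\cite{MS03}, which takes time $O(n|f|^2)$ in the worst
case. Theorems~\ref{th:circuit} and~\ref{th:path} improve these two bounds.

Several of our tools are borrowed. Kuhtz and Finkbeiner~\cite{KF12} observed
that a temporal operator with one known operand is a monotone planar circuit,
and they remove constant gates by evaluating the all-zero and all-one inputs, as
we do. Their aim is parallel evaluation on finite words. Following intervals of
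ones through such circuits goes back to Goldschlager~\cite{Gol80} and Dymond and
Cook~\cite{DC89}. Our chains are a variant of the long-path decomposition of a
tree, see e.g.~\cite{BF04}. The recursion near the start of the word in
Lemma~\ref{le:narrow} resembles the treatment of boundaries in fast stencil
computations~\cite{ACD21}. Verifying a random access computation by sorting its
memory accesses is a standard method~\cite{GS89,Rob91}. What we add is the
repeated evaluation of a chain from one table of trajectories
(Lemma~\ref{le:core}) and its use to avoid the unrolling.

\section{Limits of the approach}\label{sec:limits}

The result one would most like to have is a formula part of size $O(n|f|)$. We
have neither proved nor refuted this. Here we record what we can prove about
smaller translations.

A \emph{tester} for $f$ and $n$ is a program which, together with the facts
$q(i)$ and $\el(l)$ describing any lasso of length $n$, has a stable model iff
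the lasso satisfies $f$. Theorem~\ref{th:circuit} yields testers. Its bound
refers to the length $|f|$, whereas virtual unrolling also achieves size
$O(n\|f\|^2)$, where $\|f\|$ is the number of \emph{distinct} subformulas. The
next theorem indicates that our improvement cannot be extended to $\|f\|$, and
that the product $n|f|$ cannot be improved by a power. Let us say that a class
of Boolean circuits has \emph{fast refutations} if, for some $\gamma>0$, the
unsatisfiability of its members with $v$ inputs and size $s\ge v$ can be
verified in nondeterministic time $2^{(1-\gamma)v}s^{O(1)}$.

\begin{theorem}\label{th:lower}
Let $\varepsilon>0$ and $\kappa\ge0$ be constants.
\begin{itemize}
\item[a)] Suppose that testers of size $O(n\|f\|^{2-\varepsilon})$ can be
constructed in time polynomial in $\|f\|$ and $n$ whenever $n\ge\|f\|^\kappa$.
Then arbitrary Boolean circuits have fast refutations.
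\item[b)] Suppose that for formulas without past operators, testers of size
$O((n|f|)^{1-\varepsilon}+n|AP|+|f|)$ can be constructed in polynomial time.
Then arbitrary Boolean formulas have fast refutations.
\end{itemize}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:lower}.
\end{proof}

We know of no fast refutations in either case. Note that the theorem concerns
unrestricted circuits and formulas, and not CNF formulas of bounded width, for
which subexponential algorithms have recently been announced (see~\cite{MIT26}).

The logarithmic factor meets a different obstacle. The \emph{cyclic shift}
function maps $k$ bits and a number $s<k$ in binary to the same bits rotated by
$s$ places.

\begin{theorem}\label{th:shift}
There are formulas $f_k$, with $|f_k|$ and $\delta(f_k)$ both $\Theta(k)$, that
have the following property. Any Boolean circuit which computes
$[f_k]_0,\ldots,[f_k]_{4k-1}$ from a lasso of length 2 can be turned into a
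circuit for the cyclic shift of $k$ bits by adding $O(k)$ gates.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:shift}.
\end{proof}

A recent preprint of Tomar~\cite[Corollary 5.31]{Tom26} states that every
Boolean circuit for the cyclic shift of $k$ bits has $\Omega(k\sqrt{\log k})$
gates. Given this result, circuits that compute the values of a formula along a
lasso need size $\Omega(n|f|\sqrt{\log D})$ for $n=2$, so the linear bound is
false for them. We have not checked the proof in~\cite{Tom26}, and none of our
theorems depends on it. The conclusion does not cover testers, which may guess
and have only to accept or reject.

\section{Conclusions}

We have extended the translation of bounded LTL model checking into stable
models to full PLTL. Shortest counterexamples and deadlocks are still detected,
and the step semantics is kept for formulas without $\X$ and $\Y$. The price of
the past operators is a factor $O(\log^3(\delta+2))$ in the formula part, where
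it used to be $\delta+1$.

The result is asymptotic. We have not implemented the translation, and its
constants are large, so virtual unrolling should remain preferable for shallow
formulas. Two questions are left open: the right power of the logarithm, and
whether size $O(n|f|)$ can be reached when $n$ is large compared with $\delta$.
Theorem~\ref{th:shift} says nothing about that range.

\appendix
\section{Proofs}

Intervals such as $[a,b)$ consist of integers. A \emph{search} finds the first
index at which a monotone condition holds, among $O(D)$ indices, where the
condition can be tested in constant time. The \emph{cost} of a computation is
the number of its machine instructions, with each search counted as one. A
deterministic machine performs a search in time $O(\log D)$. A nondeterministic
machine needs only constant time: it guesses the index, and tests it and its
predecessor.

\subsection{Proof of Theorem~\ref{th:path}}\label{app:path}

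Our goal is to evaluate $f$ on a lasso of length $n$ at cost $O(n|f|\log D)$. We
first show how to apply a fixed sequence of periodic operations to many inputs.
Then we cut $f$ into chains, and finally we evaluate one chain.

\paragraph{Repeated evaluation.}
Call a map $\gamma:\mathbb Z\to\mathbb Z$ \emph{regular} with period $p$ if it
is non-decreasing and $\gamma(i+p)=\gamma(i)+p$. Such a map is stored by $p$
values. Compositions of regular maps are regular, and so is
\[
\gamma^*(a)=\min\{i:\gamma(i)\ge a\}.
\]
Both can be computed in time $O(p)$, the second by one scan. An \emph{elementary
operation} of period $p$ maps $x\in\{0,1\}^{\mathbb Z}$ to
$y\in\{0,1\}^{\mathbb Z}$ and is one of the following:
\begin{itemize}
\item the \emph{negation} $y_i=\neg x_i$;
\item a \emph{mask} $y_i=(x_i\wedge a_i)\vee b_i$, with fixed $p$-periodic
sequences $a$ and $b$;
\item a \emph{window} $y_i=\bigvee_{j=\alpha(i)}^{\beta(i)}x_j$ or
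$y_i=\bigwedge_{j=\alpha(i)}^{\beta(i)}x_j$, with regular maps $\alpha\le\beta$.
\end{itemize}

\begin{lemma}\label{le:core}
Let $E_1,\ldots,E_m$ be elementary operations of period $p$, where $m=O(D)$.
After preprocessing at cost $O(pm)$, each query of the following form can be
answered at cost $O(k+m)$: given a sequence $x^0$ that is 0 outside an interval
of length $k$, compute $x^m$ on a given interval of length at most $k$, where
$x^t=E_tx^{t-1}$. During a query, a nondeterministic machine can also obtain any
prescribed values $x^t_i$ in constant time each.
\end{lemma}

\begin{proof}
By De Morgan's laws the negations can be moved past the masks and windows to the
end. This changes each $x^t$ at most by complementing it. So assume that there
are no negations. Then all operations are monotone.

\emph{Reduction to windows.} Let $\mathit{lo}^t$ and $\mathit{hi}^t$ be the
$p$-periodic sequences obtained after $t$ operations from the all-zero and the
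all-one input. Position $i$ is \emph{free} at level $t$ if
$\mathit{lo}^t_i\ne\mathit{hi}^t_i$. At any other position
$x^t_i=\mathit{lo}^t_i$, by monotonicity. We define sequences $z^t$, starting
with $z^0=x^0$, such that $z^t$ agrees with $x^t$ on the positions free at level
$t$.

If $E_t$ is a mask, a position free at level $t$ is free at level $t-1$ and its
value is copied. So we take $z^t=z^{t-1}$. We do the same if no position is free
at level $t-1$, since then none is free at level $t$. Otherwise $E_t$ is a
window, say a disjunction. Let $\nx(j)\ge j$ and $\pv(j)\le j$ be the nearest
positions free at level $t-1$. These maps are regular. Put
\[
z'_j=z^{t-1}_{\nx(j)},\qquad
z^t_i=\bigvee\bigl\{z'_j:\ \nx(\alpha(i))\le j\le
\max(\nx(\alpha(i)),\pv(\beta(i)))\bigr\}.
\]
Both assignments are windows. If $i$ is free at level $t$, then
$[\alpha(i),\beta(i)]$ contains a position free at level $t-1$, and its other
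positions have the value 0. Thus $x^t_i$ is the disjunction over the free
positions of this interval. These are exactly the positions $\nx(j)$ used in
$z^t_i$, so $z^t_i=x^t_i$. Conjunctions are dual.

The new windows do not depend on $x^0$, and they are found at cost $O(pm)$. It
therefore suffices to prove the lemma when all $E_t$ are windows, which we now
assume. Every $x^t$ then has finitely many ones.

\emph{Motion of edges.} An \emph{edge} of a sequence $x$ is a position $a$ with
$x_{a-1}\ne x_a$. It is \emph{rising} if $x_a=1$ and \emph{falling} otherwise.
Let $[a_1,b_1),[a_2,b_2),\ldots$ be the maximal intervals of ones in $x$, from
left to right. The interval $[\alpha(i),\beta(i)]$ meets $[a_j,b_j)$ iff
$\beta^*(a_j)\le i<\alpha^*(b_j)$. So let a disjunctive window move the rising
edges by $\beta^*$ and the falling edges by $\alpha^*$. The resulting list
$a_1',b_1',a_2',b_2',\ldots$ has three properties:
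\begin{itemize}
\item $a'_j\le b'_j$, because $\beta^*\le\alpha^*$;
\item both $(a'_j)$ and $(b'_j)$ are non-decreasing;
\item the union of the intervals $[a'_j,b'_j)$ is the new set of ones.
\end{itemize}
As long as two neighbours in the list are not in strictly increasing order,
delete both. This either drops an empty interval or unites two intervals that
touch or overlap. It preserves the three properties, whichever pair is chosen.
The final list is strictly increasing, so it is the list of edges of the new
sequence. For a conjunctive window the same argument applies to the intervals of
zeros, including the unbounded ones. There the falling edges move by $\beta^*$
and the rising edges by $\alpha^*$.

\emph{Tables.} Let $u_t(a)$ and $d_t(a)$ be the positions, after $t$ windows, of
a rising and a falling edge that start at $a$ and are never deleted. These maps
are compositions of regular maps. For a rising edge starting at $a$ and a
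falling edge starting at $b>a$, let $\tau(a,b)$ be the least $t$ with
$u_t(a)\ge d_t(b)$, or $\infty$ if there is none. This inequality is equivalent
to $b<d_t^*(u_t(a)+1)$. Hence $\tau(a,b)$ is the least $t$ with $b<\theta_t(a)$,
where
\[
\theta_t(a)=\max_{s\le t}\,d_s^*(u_s(a)+1).
\]
Each $\theta_t$ is regular, and $\theta_t(a)$ is non-decreasing in $t$. So one
search finds $\tau(a,b)$. A falling edge followed by a rising edge is handled by
a second table, with $u$ and $d$ exchanged. All tables together cost $O(pm)$.

\emph{Queries.} Keep the at most $k+1$ edges of $x^0$ in a doubly linked list,
named by their starting positions. Put each pair of neighbours into the bucket
numbered by its value of $\tau$. Then empty the buckets $t=1,\ldots,m$ in turn.
If both edges of a pair taken from bucket $t$ are still in the list, delete
them, and put the new pair of neighbours, if there is one, into its bucket. That
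bucket has number at least $t$, because both edges survived all earlier windows
and were in strict order after each of them.

Every deletion made for bucket $t$ is one of those allowed above. When the
bucket is empty, all neighbours have $\tau>t$ and are in strict order. By
induction the list then consists of the edges of $x^t$, at the positions given
by $u_t$ and $d_t$. Only $O(k)$ pairs are ever formed, and the answer is read
from the final list in one scan. To obtain $x^t_i$, a nondeterministic machine
guesses, after bucket $t$, the place in the list where $i$ belongs. It checks
the guess against the positions of the adjacent edges, whose types give the
value.
\end{proof}

\paragraph{Chains.}
At each inner node of the syntax tree choose an operand of largest past depth as
the \emph{main} operand. The other operand, if any, is the \emph{side} operand.
Joining each node to its main operand divides the tree into paths. Each path
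runs from a leaf up to the root or to a side operand. Starting at the leaf, cut
each path into \emph{chains} $g_0,g_1,\ldots,g_m$ with $1\le m\le D$. Here
$g_{t-1}$ is the main operand of $g_t$, consecutive chains share an end, and
$m=D$ in all chains of the path except possibly the last. Let $h_t$ be the side
operand of $g_t$. If $g_t$ is unary, let $h_t$ be a dummy of past depth 0 that
is always true. The \emph{weight} of the chain is
\[
W=\delta(g_m)+1+\sum_{t=1}^m(\delta(h_t)+1),
\qquad\text{so that } m\le W\le D^2+D .
\]

\begin{lemma}\label{le:weight}
The weights of all chains add up to at most $4|f|$.
\end{lemma}
\begin{proof}
By the choice of the main operands, a path with top $g$ has at least
$\delta(g)+1$ nodes. So the numbers $\delta(g)+1$ for the tops of all paths add
up to at most $|f|$. This bounds the total of the terms for side operands. It
also bounds the total of the terms $\delta(g_m)+1$ for the last chains of the
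paths. In any other chain $\delta(g_m)+1\le D=m$, and the lengths $m$ add up to
at most $|f|$. The dummies contribute at most $|f|$.
\end{proof}

Fix a lasso and a chain. Write $h=[h_t]$, and let $G_t$ be the map that takes a
sequence $x\in\{0,1\}^{\mathbb N}$ of values for the main operand to the
sequence $y$ of values of $g_t$. For a Boolean connective this is a negation or
a mask, and for $\X$ and $\Y$ it is a shift. For $\U$ and $\Si$, call $j$ a
\emph{stop} if $h_t$ is the left operand and is false at $j$, or if $h_t$ is the
right operand and is true at $j$. Let $\alpha\le i$ and $\beta\ge i$ be the stops
nearest to $i$. Whenever the stop in question exists, the semantics gives
\begin{equation}\label{eq:windows}
\begin{aligned}
(h\U x)_i&=\bigvee_{j=i}^{\beta}x_j, &\qquad
(x\U h)_i&=\bigwedge_{j=i}^{\beta}(x\vee h)_j,\\
(h\Si x)_i&=\bigvee_{j=\alpha}^{i}x_j, &
(x\Si h)_i&=\bigwedge_{j=\alpha}^{i}(x\vee h)_j .
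\end{aligned}
\end{equation}

\paragraph{Evaluating a chain.}
Put $r(g)=n(\delta(g)+1)$. The \emph{table} of $g$ consists of the first $r(g)$
values of $[g]$. By Proposition~\ref{pro:periodic}, $[g]$ is $p$-periodic from
$r(g)-p$ on. So the table gives any value of $[g]$ in constant time. Let
$r_0=r(g_0)$, and $r_t=r(h_t)$ for $t\ge1$. Then $r_t\ge n$ and
$r_0+\cdots+r_m\le nW$.

An index $t\ge1$ is \emph{wide} if the operator of $g_t$ is $\U$ or $\Si$ and
there is no stop from position $r_t-p$ on. Otherwise it is \emph{narrow}. For
narrow $t$, extend the periodic part of $[h_t]$ periodically to all of
$\mathbb Z$. Let $\hat G_t$ be the map on $\{0,1\}^{\mathbb Z}$ defined like
$G_t$ from this extension. In the case of $\U$ and $\Si$, any $p$ consecutive
positions of the periodic part contain a stop. Hence (\ref{eq:rec}) and
(\ref{eq:windows}) give the following.
\begin{itemize}
\item[(N1)] $\hat G_t$ consists of at most two elementary operations of period
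$p$. The value $(\hat G_tx)_i$ depends only on $x$ in $[i-n,i+n]$, and it equals
$(G_tx)_i$ for $i\ge r_t$.
\item[(N2)] For $k\ge r_t$, the first $k$ values of $G_tx$ can be computed at
cost $O(k)$ from the first $k+n$ values of $x$. (For $\U$, run the recurrence
backwards from a stop in $[k,k+p)$.)
\end{itemize}
For a non-empty interval $\sigma$ of narrow indices, let $G_\sigma$ and
$\hat G_\sigma$ be the compositions of these maps, and put
\[
R(\sigma)=\sum_{t\in\sigma}r_t,\qquad
K(\sigma)=\max_{t\in\sigma}r_t+n|\sigma|\le2R(\sigma).
\]
Induction with (N1) yields a third property.
\begin{itemize}
\item[(N3)] For $i\ge K(\sigma)$ we have $(G_\sigma x)_i=(\hat G_\sigma x)_i$,
and this value depends only on $x$ in $[i-n|\sigma|,i+n|\sigma|]$.
\end{itemize}

\begin{lemma}\label{le:narrow}
For $k\ge K(\sigma)$, the first $k$ values of $G_\sigma x$ can be computed from
the first $k+n|\sigma|$ values of $x$ at cost $O(k+R(\sigma)\log D)$.
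\end{lemma}
\begin{proof}
If $|\sigma|=1$, use (N2). Otherwise compute the values in $[K(\sigma),k)$ by
(N3) and Lemma~\ref{le:core}, with the unknown values of $x$ replaced by 0.
Including the preprocessing this costs $O(k+n|\sigma|)=O(k)$. For the remaining
values split $\sigma$ into halves $\sigma_1$ and $\sigma_2$. Compute recursively
the first $K(\sigma)+n|\sigma_2|$ values of $G_{\sigma_1}x$, and from these the
first $K(\sigma)$ values of $G_{\sigma_2}G_{\sigma_1}x$. Both calls meet the
hypothesis of the lemma, and each asks for at most $3R(\sigma)$ values. Since
$R$ is additive, each of the $O(\log D)$ levels of the recursion below the top
costs $O(R(\sigma))$.
\end{proof}

\begin{lemma}\label{le:chain}
Given $l$ and the tables of $g_0,h_1,\ldots,h_m$, the table of $g_m$ can be
computed at cost $O(nW\log D)$, using numbers bounded by a polynomial in $nD$.
\end{lemma}
\begin{proof}
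Let $s$ be 0 or a wide index, and let $x=[g_s]$. We maintain a description of
$x$ that gives any value in constant time. We also maintain a number
$\lambda\ge r_s$ such that $x$ is constant on $[r_s,\lambda)$ and $p$-periodic
from $\lambda$ on. For $s=0$ we take the table and $\lambda=r_0$.

Let $t$ be the next wide index, let $\sigma$ consist of the indices strictly
between $s$ and $t$, and let $y=[g_{t-1}]$. Thus $y=G_\sigma x$, or $y=x$ if
$\sigma$ is empty. Put $Q=r_s+r_{s+1}+\cdots+r_t$. Then $p\le Q$,
$n|\sigma|\le Q$ and $K(\sigma)\le2Q$. The map $\hat G_\sigma$ commutes with
translation by $p$. So by (N3), $y$ is $p$-periodic on $[2Q,\lambda-Q)$ and on
$[\lambda+Q,\infty)$.

If $\lambda\le5Q$, compute $y$ on $[0,7Q)$ by Lemma~\ref{le:narrow}. Otherwise
compute it on $[0,3Q)$ by Lemma~\ref{le:narrow}, and on
$[\lambda-2Q,\lambda+2Q)$ by (N3) and Lemma~\ref{le:core}. The cost is
$O(Q\log D)$. Every position left out lies in a periodic stretch beyond $r_t$
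which has a full computed period at each finite end. A scan of the computed
values therefore finds the first position from $r_t$ on where $y$ has a given
value, if there is one. It also finds the last position where $y$ is 1, or shows
that there are none or infinitely many.

Let $v=[g_t]$. Since there are no stops from $r_t$ on, we have for $i\ge r_t$:
\begin{itemize}
\item if $v=h\U y$, then $v_i=1$ iff $y$ has a 1 in $[i,\infty)$;
\item if $v=y\U h$, then $v_i=0$;
\item if $v=h\Si y$, then $v_i=1$ iff $v_{r_t-1}=1$ or $y$ has a 1 in $[r_t,i]$;
\item if $v=y\Si h$, then $v_i=1$ iff $v_{r_t-1}=1$ and $y$ has no 0 in
$[r_t,i]$.
\end{itemize}
The first $r_t$ values of $v$ follow from (\ref{eq:rec}), run backwards from
$v_{r_t}$ for $\U$ and forwards from position 0 for $\Si$. From $r_t$ on, $v$
changes its value at most once, at a position that the scan provides. We take
this position as the new $\lambda$, or $r_t$ if there is no change. This is the
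required description of $[g_t]$. By Proposition~\ref{pro:periodic} the new
$\lambda$ is at most $r(g_t)\le nD$.

After the last wide index, Lemma~\ref{le:narrow} is applied to the remaining
indices, if any, with $k=O(nW)$. This gives the table of $g_m$. Each $r_t$
occurs in at most two of the sums $Q$, so the total cost is $O(nW\log D)$. Each
window moves an edge by $O(n)$ positions, so all numbers are polynomial in $nD$.
\end{proof}

\paragraph{Final proof of Theorem~\ref{th:path}.}
The table of a leaf is part of the input. Apply Lemma~\ref{le:chain} to all
chains from the leaves upwards, and read off $[f]_0$. By Lemma~\ref{le:weight}
the cost is $O(n|f|\log D)$. With binary search the time is $O(n|f|\log^2D)$.
\qed

\subsection{Proof of Theorem~\ref{th:circuit}}\label{app:circuit}

Our goal is a checking circuit of size $O(n|f|\log^3D)$. The circuit guesses the
values of the top formula $g_m$ of every chain. For each chain it contains a
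\emph{verifier}. Provided that the values of $g_0,h_1,\ldots,h_m$ are correct,
the verifier accepts iff the values guessed for $g_m$ are correct. The circuit
accepts if all verifiers accept and the value of $f$ at position 0 is 1. By
induction from the leaves, it accepts exactly the lassos that satisfy $f$. By
Lemma~\ref{le:weight} it remains to build a verifier of size $O(nW\log^3D)$ for
a chain of weight $W$.

We use the following standard simulation~\cite{GS89,Rob91}. A machine has a
fixed program and a fixed number of registers. It can add, subtract, multiply,
divide, compare, load, store and guess words.

\begin{lemma}\label{le:ram}
Consider such a machine with words of $b\ge\log Z$ bits and at most $Z$ input
bits. A checking circuit of size $O(Zb^2)$, which accepts exactly the inputs
having an accepting run of at most $Z$ instructions, can be constructed in time
polynomial in $Z$ and $b$.
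\end{lemma}
\begin{proof}
We may assume that the run first stores the input in an all-zero memory, that
every instruction accesses one memory word, and that the run is padded to a
length $Z'=O(Z)$ which is a power of two. For each instruction, guess the old
contents of the word accessed and any word that the instruction guesses. Compute
the next registers and program counter with $O(b^2)$ gates. Each instruction
thus yields a record (address, time, old contents, new contents).

Send the records through a Bene\v{s} network with guessed switch settings. This
network has $O(Z'\log Z')$ switches and can realise every
permutation~\cite{Ben65}. Check that the result is sorted by address and then by
time. Check also that the old contents of each record equal the new contents of
the preceding record if the addresses agree, and are 0 otherwise. These checks
can be passed iff all guessed memory contents are correct. Finally require that
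the run accepts.
\end{proof}

\paragraph{Short lassos.}
Let $n\le D$. We represent the values of formulas by their tables. A
nondeterministic machine reads $l$ from the bits $\el(i)$, runs the algorithm of
Lemma~\ref{le:chain}, and compares the result with the guessed table. It needs
time $O(nW\log D)$ and words of $O(\log D)$ bits. Lemma~\ref{le:ram} gives the
verifier.

\paragraph{Long lassos.}
Let $n>D$. A \emph{cell} is a pair $(\rho,i)$ of a row $\rho\ge0$ and a column
$0\le i<n$, such that $\rho=0$ or $i\ge l$. It stands for the position
$i+\rho p$. In lexicographic order the cells list the positions $0,1,2,\ldots$.
By Proposition~\ref{pro:periodic}, a formula $g$ has the same value in a cell
$(\rho,i)$ with $\rho>\delta(g)$ as in $(\delta(g),i)$. We now represent $[g]$
by its \emph{array}, which has $n$ bits for each of the rows
$0,\ldots,\delta(g)$. Entries that are not cells are ignored. The array of a
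leaf is part of the input.

Let $d=\delta(g_m)$ and $L=n+dp$. Divide the columns into
$\lceil n/D\rceil\le2n/D$ \emph{blocks} of at most $D$ consecutive columns. The
cells in one block and one row $\rho\le d$ form an interval of positions,
possibly empty, which we call a \emph{tile}. Taken in order, the tiles cover
$[0,L)$. There is a \emph{cut} between consecutive tiles and at both ends. Their
number does not depend on $l$.

For every $t=0,\ldots,m$ the verifier guesses the values of $g_t$ in row $d$. At
every cut, lying between positions $c-1$ and $c$, it also guesses the values of
$g_t$ at $c-1$ and $c$. For a non-empty tile $[c,c')$, we call the bits guessed
at its ends for $c-1$ and $c'$ \emph{outer}, and those for $c$ and $c'-1$
\emph{inner}. On such a tile let $x^0$ be given by the array of $g_0$. For
$t\ge1$ define $x^t$ on the tile from $x^{t-1}$ and the array of $h_t$, by the
semantics of the operator of $g_t$, using (\ref{eq:rec}) for $\U$ and $\Si$.
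This needs at most one value from outside the tile, for which we take the outer
bit. The verifier checks the following conditions.
\begin{itemize}
\item[(C1)] On a non-empty tile, all $x^t$ agree with the inner bits, and $x^m$
agrees with the array of $g_m$. In row $d$, all $x^t$ agree with the values
guessed for that row. The two cuts at an empty tile carry the same bits.
\item[(C2)] The bits for position $-1$ are 0. The bit for $g_t$ at position $L$
equals the value guessed for $g_t$ in the cell $(d,l)$.
\item[(C3)] If $t\ge1$, the operator of $g_t$ is $\U$, and its bit at position
$L$ is 1, then its right operand has the value 1 in some cell $(d,i)$ with
$i\ge l$.
\end{itemize}

\begin{lemma}\label{le:sound}
Let the arrays of $g_0,h_1,\ldots,h_m$ be correct. Then (C1)--(C3) hold for some
guess iff the array of $g_m$ is correct.
\end{lemma}
\begin{proof}
The cell $(d,l)$ is position $L-p$. All $[g_t]$ and $[h_t]$ are $p$-periodic
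from there on, so the true values satisfy the three conditions.

Conversely, suppose that the conditions hold. By (C1) the outer bits of a
non-empty tile are the inner bits of the neighbouring non-empty tiles. So the
pieces of $x^t$ fit together into a sequence that obeys its defining equations
on all of $[0,L)$. By (C2) its boundary values are $x^t_{-1}=0$ and
$x^t_L=x^t_{L-p}$. We show by induction on $t$ that $x^t=[g_t]$ on $[0,L)$, and
hence also at $L$. This holds for $t=0$, and the induction step is immediate for
all operators but $\U$.

Let $g_t=a\U b$. By (\ref{eq:rec}), if $x^t$ is correct at some position, it is
correct at all earlier ones. If $b$ holds at some $j\in[L-p,L)$, then
$x^t_j=1=[g_t]_j$. So $x^t$ is correct at $L-p$, hence at $L$, and hence
everywhere. If there is no such $j$, then $[g_t]_L=0$ by periodicity and
$x^t_L=0$ by (C3). Again $x^t$ is correct everywhere.
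\end{proof}

The bits saying that $i\ge l$ are computed from the bits $\el(i)$ with $O(n)$
gates. Conditions (C2) and (C3) then take $O(nm)$ gates. We check (C1)
separately for each block. This check reads only the bits belonging to the
columns of the block and to the cuts at its $d+1$ tiles. There are $O(DW)$ such
bits, and their location in the circuit does not depend on the lasso.

\begin{lemma}\label{le:block}
A nondeterministic machine with words of $O(\log D)$ bits can check (C1) for one
block in time $O(DW\log D)$.
\end{lemma}
\begin{proof}
Rows 0 and $d$ are evaluated directly, in time $O(Dm)$, and an empty tile takes
time $O(m)$. All remaining tiles occupy the same $B\le D$ columns, which we
number $0,\ldots,B-1$. Call an index $t$ \emph{settled} in row $\rho$ if
$\delta(h_t)\le\rho$. On these columns $h_t$ has the same values in all rows in
which $t$ is settled.

Take a balanced binary tree with leaves $1,\ldots,m$. Each node is an interval
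$\sigma$ of indices. We express the effect of $\sigma$ on a tile, in the rows
where all its indices are settled, by elementary operations that do not depend
on the row. They act on the positions $-|\sigma|,\ldots,B+|\sigma|-1$ and are
repeated with period $B+2|\sigma|$. The input holds the values on the tile in
positions $0,\ldots,B-1$. The outer bit used by the $j$th operator of $\sigma$
is placed at $-j$ if it comes from the left, and at $B-1+j$ if it comes from the
right. All other input values are 0.

On the positions $0,\ldots,B-1$, a Boolean connective acts as a negation or a
mask, and $\X$ and $\Y$ copy from $i+1$ and $i-1$. The operators $\U$ and $\Si$
act by (\ref{eq:windows}), where $-1$ and $B$ count as additional stops and the
mask $x\vee h$ is applied only inside the tile. By (\ref{eq:rec}) this gives
$x^t$, provided that the required outer bit is at position $-1$ or $B$. To
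ensure this, at every operator each position outside the tile copies the value
of its neighbour further from the tile. The two outermost positions keep their
values. The end points of the windows are non-decreasing across the whole
period. So each operator is a window, possibly preceded by a mask or a negation.
A negation also complements the outer bits that are still waiting. We compensate
by complementing in advance each bit whose operator comes after an odd number of
negations in $\sigma$.

Preprocessing $\sigma$ by Lemma~\ref{le:core} takes time $O(D|\sigma|)$, which
is $O(Dm\log D)$ for the whole tree. After that, $\sigma$ is applied to one tile
in time $O(D)$. This includes obtaining the $2|\sigma|$ intermediate values at
positions 0 and $B-1$ and comparing them with the inner bits.

Suppose that $e_\rho$ indices are not settled in row $\rho$. Each of them is
applied directly, in time $O(D)$. The other indices form at most $e_\rho+1$
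intervals, and each of these is a disjoint union of $O(\log D)$ tree nodes. So
the row takes time $O((e_\rho+1)D\log D)$. Finally,
\[
\sum_{\rho=0}^{d}(e_\rho+1)\le d+1+\sum_{t=1}^m\delta(h_t)\le W .
\]
All numbers used are polynomial in $D$.
\end{proof}

\paragraph{Final proof of Theorem~\ref{th:circuit}.}
The case $n\le D$ was treated above. For $n>D$, Lemmas~\ref{le:ram}
and~\ref{le:block} give a checking circuit of size $O(DW\log^3D)$ for each of
the at most $2n/D$ blocks. Together with the gates for (C2) and (C3) they have
size $O(nW\log^3D)$. By Lemma~\ref{le:sound} they form a verifier. Every part of
the construction takes polynomial time. \qed

\subsection{Proof of Theorem~\ref{th:main}}\label{app:main}

We have to relate the stable models of $\Pi$ to the $n$-bounded witnesses. The
bounds on size and time follow from Theorem~\ref{th:circuit}, since all other
rules have size $O(|C_0|+(|N|+|f|)n)$.

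Apart from choices and constraints, the rules of $\Pi_{\mathrm{PLTL}}$ are
acyclic definitions of new atoms. So a stable model of $\Pi$ is given by a
sequence as in Proposition~\ref{pro:net}, a choice of atoms $\el(i)$ and a guess
for the circuit, subject to the constraints. Let $s$ be the number of idle time
units. For $s\le i\le n$, the rules for $g(i)$ are the defining equations of $g$
on the finite word $w_s\ldots w_n$. Indeed, the literal $\lpnot\idle(i-1)$ cuts
off the past exactly at $i=s$. By induction on $g$, the atom $g(i)$ holds iff
$g$ is true at position $i-s$ of this word. Hence $\mathit{fin}$ holds iff the
word satisfies $f$.

($\Rightarrow$) Take a stable model. Its steps are admissible. If it contains
$\mathit{le}$, then it contains exactly one atom $\el(l)$, we have $s=0$ and
$M_l=M_n$, and the circuit accepts. By Theorem~\ref{th:circuit} this is a
witness of type a). Otherwise $M_n$ is a deadlock and $\mathit{fin}$ holds, so
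$M_s,\ldots,M_n$ is a witness of type b).

($\Leftarrow$) A witness of type a) with $k<n$ can be prolonged by repeating the
step that leaves $M_l$. This increases $k$ and $l$ by one and leaves the
infinite word unchanged. So we may assume $k=n$. Choose this sequence, the atom
$\el(l)$ and an accepting guess. For a witness of type b), put $n-k$ idle time
units in front, and choose no atom $\el(i)$ and any guess. In both cases all
constraints hold.

Statement (ii) follows because single transitions are admissible steps.
Statement (i) is immediate if $f$ contains $\X$ or $\Y$. Otherwise, fire the
transitions of each step of the witness one at a time, repeating the loop
forever in case a). This is a maximal execution, with a word $w'$. Each step has
at most one visible transition, so $w'_i=w_{\pi(i)}$ for a non-decreasing map
$\pi$ onto the positions of the word $w$ of the witness. By induction on $g$, a
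subformula $g$ holds at $i$ in $w'$ iff it holds at $\pi(i)$ in $w$. For $\U$, a
position $j$ that fulfils the operator in $w'$ gives the position $\pi(j)$ in
$w$. A position $j$ that fulfils it in $w$ gives the least $j'\ge i$ with
$\pi(j')=j$. The case of $\Si$ is symmetric. Thus $w'$ satisfies $f$.

Finally, all definitions in $\Pi$, including those in $\Pi_{\mathrm A}$, are
acyclic. Read the head of each choice rule as the conjunction of its body and a
guess bit. Then $\Pi$ is a checking circuit of proportional size whose output
says that all constraints hold. One variable and a constant number of clauses
for each gate give the CNF formula. \qed

\subsection{Proof of Theorem~\ref{th:lower}}\label{app:lower}

We have to obtain fast refutations from small testers. We split the variables
into groups, as in~\cite{Wil05}, and use one tester for many lassos. Let $C$
have $v$ inputs and size $s\ge v$. We may assume $\varepsilon\le1/2$. The number
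$k\le v/4$ is chosen at the end.

a) Split the inputs into groups $x,y,z$ with $|y|=|z|=k$. The atomic
propositions are the variables in $x$ and one further proposition $e$. We use
lassos as in example (\ref{eq:counter}). For $0\le b<k$, let $\eta_b$ be the
disjunction of $c_j\wedge\neg c_{j+1}$ over those $j<2^k$ whose $b$th binary
digit is 1. On pass $j<2^k$ through the loop, the formulas
$\eta_0,\ldots,\eta_{k-1}$ spell $j$ in binary. Put
\[
f=\Box\bigwedge_{\zeta\in\{0,1\}^k}\neg C(x,\eta_0,\ldots,\eta_{k-1},\zeta),
\qquad n=\max(2,\lceil\|f\|^\kappa\rceil).
\]
Then $\|f\|=O(2^ks)$. A lasso satisfies $f$ iff none of its $n$ assignments to
$x$ extends to a satisfying assignment of $C$. Distribute all assignments to $x$
over $\lceil2^{v-2k}/n\rceil$ lassos, repeating some if necessary. The tester
has size $O(n(2^ks)^{2-\varepsilon})$.

b) Split the inputs into groups $x,z$ with $|z|=k$. Put
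$f=\Box\bigwedge_{\zeta\in\{0,1\}^k}\neg C(x,\zeta)$ and $n=2^k$. As $C$ is a
formula, $|f|=O(2^ks)$. Distribute all assignments to $x$ over $2^{v-2k}$
lassos. The tester has size $2^{(2-2\varepsilon)k}s^{O(1)}$.

In both cases $C$ is unsatisfiable iff all the lassos satisfy $f$. Construct the
tester once. For each lasso guess a stable model and verify it, which takes time
linear in the size of the program up to logarithmic factors. For some constant
$c\ge2$, the total time is at most
\[
O\bigl((2^ks)^c\bigr)+2^{v-\varepsilon k}s^{O(1)} .
\]
Taking $k=\lfloor v/(2c)\rfloor$ gives the claim with $\gamma=\varepsilon/(2c)$.
\qed

\subsection{Proof of Theorem~\ref{th:shift}}\label{app:shift}

We have to express a shift by a variable distance in a formula of length $O(k)$.
Take lassos with $l=0$ and $n=2$, in which $e$ holds exactly at the even
positions and the propositions $a_0,\ldots,a_{2k-1},b_1,\ldots,b_k$ do not
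change over time. Let
\[
A_{2k}=\bot,\qquad A_j=(a_j\wedge\neg\Y\top)\vee\Y\Y A_{j+1}.
\]
Then $A_0$ holds exactly at the positions $2j$ for which $a_j$ is true. For
$e'\in\{e,\neg e\}$ put
\[
H_{b,e'}(g)=\bigl((b\wedge e')\Si g\bigr)\wedge(\neg b\vee e').
\]
If $b$ is false, this formula has the same values as $g$. If $b$ is true and $g$
holds only at positions where $e'$ is false, it has the same values as $\Y g$.
Obtain $f_k$ from $A_0$ by applying $H_{b_j,\neg e}$ and then $H_{b_j,e}$, for
$j=1,\ldots,k$. Since $g$ occurs only once in $H_{b,e'}(g)$, both the length and
the past depth of $f_k$ are $\Theta(k)$. If exactly $s$ of the $b_j$ are true,
then $f_k$ holds exactly at the positions $2(j+s)$ for which $a_j$ is true.

Given bits $x_0,\ldots,x_{k-1}$ and a number $s<k$, set $a_j=a_{j+k}=x_j$, and
let $b_j$ be true iff $j\le s$. The $b_j$ are computed from the binary digits of
$s$ with $O(k)$ gates, by a decoder followed by a chain of disjunctions. Now
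$[f_k]_{2(k+i)}=x_{(i-s)\bmod k}$ for $0\le i<k$, which is the cyclic shift.
\qed

\end{document}
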